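\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Oe}{O_{\exp}(1)}

\title{A sharp Cram\'er-type invariance principle\\ for self-normalized partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $S$ be the partial-sum process of independent centered random variables $X_1,\ldots,X_n$ with total variance one. Let $V_n^2=\sum_kX_k^2$, and let $W$ be a Brownian motion. For every positively homogeneous Lipschitz functional $F$ that takes a positive value, we prove
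\[
\PP(F(S)>xV_n)=\PP(F(W)>x)\{1+O(1)x\beta^{1/p}\},\qquad 1\le x\le c\beta^{-1/p},
\]
where $\beta=\sum_k\E|X_k|^p$ and $2<p\le3$. For i.i.d.\ summands with a finite third moment, the self-normalized invariance principle therefore holds in relative error throughout Cram\'er's range $x=o(n^{1/6})$. The rate and the range are optimal for this class of functionals. The bound follows from a theorem in terms of truncated conditional moments, which also covers martingales and summands with infinite variance. The proof rests on a coupling of $S$ with $W$ whose error stays small when Wiener measure is tilted by any Lipschitz functional.
\end{abstract}

\noindent\textbf{Keywords:} Cram\'er-type moderate deviations; invariance principle; self-normalized sums; martingales; Skorokhod embedding.

\section{Introduction}
Let $X_1,\ldots,X_n$ be independent nondegenerate random variables with $\E X_k=0$ and $\sum_k\E X_k^2=1$. Put
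\[
S_k=\sum_{j\le k}X_j,\qquad V_n^2=\sum_{j\le n}X_j^2,\qquad t_k=\sum_{j\le k}\E X_j^2 .
\]
Let $S$ be the polygonal line through the points $(t_k,S_k)$, $0\le k\le n$, and let $W$ be a standard Brownian motion on $[0,1]$. For fixed $x$, the invariance principle approximates $\PP(F(S)>xV_n)$ by $\PP(F(W)>x)$ for all continuous, positively homogeneous $F$ at once; see \citet{CSW} for its self-normalized form. We ask whether the ratio of these probabilities stays close to one when $x$ grows with $n$.

So far this question has been answered one functional at a time. Write
\[
\varphi(y)=y^2\min\{|y|,1\},\qquad \Delta(x)=\sum_k\E\varphi(xX_k),\qquad \beta=\sum_k\E|X_k|^p,\quad 2<p\le3 .
\]
For the terminal sum $F(w)=w(1)$, \citet{Shao} obtained the range $x=o(n^{1/6})$ for i.i.d.\ summands with a third moment. \citet{JSW} proved that the relative error is $O(\Delta(x))$ for $x\ge1$ when $\Delta(x)$ is small. \citet{FGLS} treated martingales; under a conditional Lyapunov bound alone, their range is $x=o(\beta^{-1/(p+1)})$. Recent work on Hotelling's statistic \citep{JLWZ,LSSXb} also concerns terminal sums.

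For the maximum $F(w)=\sup_tw(t)$, \citet{HSW} reached $o(n^{1/6})$ under a fourth moment, and \citet{LSW} under a third. For non-identical distributions, the latter paper needs an extra condition on the moments of the last summands. \citet{LSSX} proved the error bound $O(\Delta(x))$ for i.i.d.\ summands, as conjectured by Shao. These results use the reflection principle. It is not available for a curved boundary, the CUSUM statistic or the rescaled range.

General functionals are usually handled by coupling $S$ with $W$. Under exponential moments, the coupling of \citet{KMT} gives relative errors, and \citet{FK} derive moderate deviations from couplings in $L^q$ with $q$ large. Under a $p$-th moment, the estimates of \citet{Bor} and \citet{Sak} leave an exceptional event of polynomially small probability. That is far larger than $\PP(F(W)>x)$ in most of Cram\'er's range.

We prove that
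\begin{equation}\label{eq:intro}
\left|\frac{\PP(F(S)>xV_n)}{\PP(F(W)>x)}-1\right|\le Cx\beta^{1/p},\qquad 1\le x\le c\beta^{-1/p},
\end{equation}
for every positively homogeneous $F$ that is Lipschitz in the uniform norm and takes a positive value. No convexity or smoothness is assumed. The ratio also tends to one whenever $\Delta(x)\to0$. Thus the condition of Jing, Shao and Wang for the terminal sum suffices for all these functionals, and for martingales as well. In particular, the extra condition of \citet{LSW} can be dropped, and the range of \citet{FGLS} widens to $o(\beta^{-1/p})$.

For the terminal sum and the i.i.d.\ maximum, the known bound $O(\Delta(x))$ is smaller than \eqref{eq:intro}, and we do not recover it. It cannot hold in general. Theorem~\ref{thm:sharp} shows that \eqref{eq:intro} is optimal even for i.i.d.\ summands and convex $F$. Remark~\ref{rem:max} shows that $O(\Delta(x))$ fails for the maximum when the distributions differ.

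The proof starts from the embedding of \citet{Sko}. We rescale each embedded step by a predictable factor that pulls the Brownian clock back towards $t_k$. The error of this coupling has exponential tails under every measure with density proportional to $e^{G(W)}$, where $G$ has Lipschitz constant up to order $\beta^{-1/p}$. Taking for $G$ a negative multiple of $|F(W)-x|$ converts the coupling error into a relative error. A dilation argument supplies the anti-concentration of $F(W)$.

\textbf{Notation} The letters $C,c$ denote positive absolute constants, and $C_L,c_L$ depend only on $L$. Their values may change from line to line. We write $\|\cdot\|$ for the uniform norm, and $\Phi,\phi$ for the standard normal distribution function and density.

\textbf{Organization} Section~\ref{sec:results} states the results. Section~\ref{sec:proofs} derives them from two propositions, which are proved in Sections~\ref{sec:coupling} and~\ref{sec:gauss}. Two auxiliary lemmas are proved in the Supplement.

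\section{Main results}\label{sec:results}
From now on, $X_1,\ldots,X_n$ are real random variables adapted to a filtration $(\mathcal F_k)$, and $\E_{k-1}=\E(\,\cdot\mid\mathcal F_{k-1})$. Let $0=t_0<t_1<\cdots<t_n=1$, where $t_k$ is $\mathcal F_{k-1}$-measurable. Define $S$ and $V_n$ as above.

For $L\ge1$, let $\mathcal C_L$ be the class of functionals $F$ on $\{w\in C[0,1]:w(0)=0\}$ such that
\[
F(aw)=aF(w)\quad(a\ge0),\qquad |F(w)-F(w')|\le L\|w-w'\|,
\]
and $F(h)\ge1$ for some absolutely continuous $h$ with $\int_0^1(h')^2\le1$. The last condition only fixes the scale. If a homogeneous Lipschitz functional takes a positive value, then each of its large multiples lies in some $\mathcal C_L$. The results therefore apply to it at all thresholds bounded away from zero.

For $x\ge1$ and $b>0$, put $\bar X_k=\max\{-1/x,\min(X_k,1/x)\}$ and
\[
\mathcal L_x(b)=\sum_{k=1}^n\left\{\E_{k-1}\varphi(\bar X_k/b)+\frac{|\E_{k-1}\bar X_k|}{b}+\frac{|\E_{k-1}\bar X_k^2-(t_k-t_{k-1})|}{b^2}\right\}.
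\]

\begin{theorem}\label{thm:main}
For each $L\ge1$ there are $c_L,C_L>0$ with the following property. If $x\ge1$, $0<b\le c_L/x$ and $\mathcal L_x(b)\le1$ almost surely, then every $F\in\mathcal C_L$ satisfies
\begin{equation}\label{eq:main}
\left|\frac{\PP(F(S)>xV_n)}{\PP(F(W)>x)}-1\right|\le C_L\,xb .
\end{equation}
The same bound holds with $\PP(F(S)\ge xV_n)$ in the numerator.
\end{theorem}

Write $\mathcal E(F,x)$ for the left side of \eqref{eq:main}. The next theorem shows that the order $xb$ is attained whenever the largest summand is of order $b$.

\begin{theorem}\label{thm:sharp}
For each $\kappa\in(0,1)$ there are $A,c_\kappa>0$ with the following property. Let the $X_k$ be i.i.d.\ with mean zero and variance $1/n$, and let $t_k=k/n$. Suppose that
\[
n\E\varphi(X_1/b)\le\tfrac1{24},\qquad \PP\Big(\max_k|X_k|>b\Big)\ge\kappa .
\]
Put $F_0(w)=w(1)$ and $F_A(w)=w(1)+A\max_k|w(t_k)-w(t_{k-1})-w(1)/n|$. Then $F_0,F_A\in\mathcal C_{1+3A}$, and
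\[
\max\{\mathcal E(F_0,x),\mathcal E(F_A,x)\}\ge xb/16,\qquad 1\le x\le c_\kappa/b .
\]
\end{theorem}

For martingales, and in particular for independent summands, Theorem~\ref{thm:main} takes the following form.

\begin{corollary}[Lyapunov bound]\label{cor}
Suppose that $\E_{k-1}X_k=0$ and $\E_{k-1}X_k^2=t_k-t_{k-1}$ for all $k$. Let $F\in\mathcal C_L$ and $x\ge1$.

\textup{(i)} Put $\Delta(x)=\operatorname{ess\,sup}\sum_k\E_{k-1}\varphi(xX_k)$. If $\Delta(x)\le c_L$, then $\mathcal E(F,x)\le C_L\Delta(x)^{1/3}$.

\textup{(ii)} If $\sum_k\E_{k-1}|X_k|^p\le\beta$ almost surely, where $2<p\le3$, and $x\le c_L\beta^{-1/p}$, then $\mathcal E(F,x)\le C_Lx\beta^{1/p}$. This remains true when $V_n$ is replaced by $\widehat V_n=\{\sum_k(X_k-S_n/n)^2\}^{1/2}$.
\end{corollary}

\begin{remark}[Examples]
For arbitrary boundaries $g_\pm:[0,1]\to[\delta,\infty)$ with $\delta>0$, one may take $F(w)=\sup_t\max\{w(t)/g_+(t),-w(t)/g_-(t)\}$. One may also take the range or an $L^q$ norm of $w(t)-tw(1)$, or the median of the values of $w$, which is not convex. For i.i.d.\ centered summands with a third moment, the CUSUM statistic satisfies
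\[
\PP\Big(\max_{k\le n}\Big|S_k-\frac knS_n\Big|>x\widehat V_n\Big)=\{1+O(xn^{-1/6})\}\,2\sum_{j\ge1}(-1)^{j-1}e^{-2j^2x^2}
\]
uniformly in $1\le x=o(n^{1/6})$.

The variance may be infinite. Let the $Y_k$ be i.i.d.\ and symmetric with $\PP(|Y_k|>y)=y^{-2}$ for $y\ge1$. Take $t_k=k/n$ and $X_k=Y_k/a$, where $a\sim\sqrt{n\log n}$ is chosen so that $n\E\bar X_1^2=1$. For fixed $\epsilon\in(0,1)$, we have $\mathcal L_x(\epsilon/x)\le nx^2(a\epsilon)^{-2}\{3+2\log(1/\epsilon)\}$. Hence $\mathcal E(F,x)\to0$ uniformly in $1\le x=o(\sqrt{\log n})$.
\end{remark}

\begin{remark}[Optimality]
Theorem~\ref{thm:sharp} applies to a fixed distribution. Take normalized symmetric summands with tail $y^{-\alpha}$, $2<\alpha<3$, and let $b$ be a large multiple of $n^{1/\alpha-1/2}$. For a suitable $L$, the worst error over $\mathcal C_L$ then has exact order $xn^{1/\alpha-1/2}$, for all $x\ge1$ up to a small multiple of $n^{1/2-1/\alpha}$.

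Next let $X_1$ be symmetric, with $|X_1|=2b$ with probability $1/(400n)$ and $|X_1|$ constant otherwise. For large $n$ we have $\beta\le b^p/24$. So neither the rate nor the range in Corollary~\ref{cor}(ii) can be improved, for any $p\in(2,3]$.
\end{remark}

\begin{remark}\label{rem:max}
Let $X_1,\ldots,X_{n-1}$ be i.i.d.\ normal with total variance $1-\epsilon^2$, and let $X_n=\pm\epsilon$ be an independent fair sign. As $n\to\infty$, we have $\Delta(1)\to\epsilon^3$. By the reflection principle, $\PP(\max_kS_k>V_n)$ tends to $2\{1-\Phi(1)\}-\phi(1)\epsilon^2/2+O(\epsilon^3)$. Thus the error for the maximum is not $O(\Delta(x))$ for general independent summands.
\end{remark}

\section{Proofs of the main theorems}\label{sec:proofs}
The proofs use a coupling and a Gaussian estimate. For $b>0$, put $X_k'=X_k\ind_{\{|X_k|\le b\}}$, $X_k''=X_k-X_k'$ and
\[
\omega_k=\E_{k-1}\min\{|X_k/b|^3,1\}+\frac{|\E_{k-1}X_k'|}b+\frac{|\E_{k-1}(X_k')^2-(t_k-t_{k-1})|}{b^2}.
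\]
Let $\mu_k$ be the conditional law of $X_k$ given $\mathcal F_{k-1}$.

\begin{proposition}\label{prop:coupling}
Suppose that $\sum_k\omega_k\le1/8$ almost surely. One can define a copy of $(\mu_k,t_k,X_k)_{k\le n}$, a Brownian motion $W$ and a random variable $R\ge0$ on one probability space so that the following hold.

\textup{(i)} $\|S-W\|\le\sum_k|X_k''|+bR$ and $|\sum_k(X_k')^2-1|\le b^2R$.

\textup{(ii)} There is an absolute $c_0\in(0,1]$ such that
\[
\E e^{G(W)+c_0R}\le C\,\E e^{G(W)}
\]
for every functional $G$ with $|G(w)-G(w')|\le\|w-w'\|/(8b)$.

\textup{(iii)} There is a filtration $(\mathcal K_k)$ for which $W$ is $\mathcal K_0$-measurable, $(X_k)$ is adapted and $(\mu_k)$ is predictable. Given $\mathcal K_{k-1}$, the law of $X_k''$ is the image of $\mu_k$ under $y\mapsto y\ind_{\{|y|>b\}}$. In particular, if the $\mu_k$ are nonrandom, then $(X_k'')_{k\le n}$ is independent of $W$.
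\end{proposition}
The proof is given in Section~\ref{sec:coupling}.

\begin{proposition}\label{prop:gauss}
Let $F\in\mathcal C_L$ and $P(y)=\PP(F(W)>y)$. There is $A_L\ge1$, depending only on $L$, such that for all $x\ge1$ and $r>0$,
\[
P(x)\ge c_Le^{-2x^2},\qquad \PP(|F(W)-x|\le r)\le A_L\,xr\,e^{A_Lxr}P(x).
\]
\end{proposition}
The proof is given in Section~\ref{sec:gauss}.

\subsection{Proof of Theorem~\ref{thm:main}}
Replacing $F$ by its positive part changes none of the events, so we assume $F\ge0$.

\medskip\noindent\textbf{Step 1: truncation and coupling.}
For $a\ge1$ we have $\mathcal L_x(ab)\le\mathcal L_x(b)/a$. After replacing $b$ by $24b$, we may assume that $\mathcal L_x(b)\le1/24$ and $xb<1$. Put
\[
y_k=|\bar X_k|\ind_{\{|X_k|>b\}},\qquad J=\sum_ky_k,\qquad N=\#\{k:|X_k|>1/x\}.
\]
Each of $\min\{|X_k/b|^3,1\}$, $y_k/b$ and $y_k^2/b^2$ is at most $\varphi(\bar X_k/b)$. Hence $\sum_k\omega_k\le3\mathcal L_x(b)\le1/8$, and we may work with the coupling of Proposition~\ref{prop:coupling}. By part (iii),
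\begin{equation}\label{eq:comp}
\sum_k\E(y_k\mid\mathcal K_{k-1})\le b,\qquad \sum_k\E(y_k^2\mid\mathcal K_{k-1})\le b^2,\qquad \PP(N\ge1\mid W)\le x^2b^2 .
\end{equation}

\noindent\textbf{Step 2: comparison of the events.}
Put $D=|F(W)-x|$ and $Y=2L^2J+2LbR$. We claim that both $\{F(S)\ge xV_n\}$ and $\{F(S)>xV_n\}$ agree with $\{F(W)>x\}$ outside
\begin{equation}\label{eq:bad}
\{D\le Y\}\cup\{F(W)>x,\ N\ge1\}.
\end{equation}

Suppose first that $F(S)\ge xV_n$. We remove the largest summands by the deletion argument of \citet{JSW}. Put $V'=\{\sum_k(X_k')^2\}^{1/2}$ and $Z^2=\sum_kX_k^2\ind_{\{|X_k|>1/x\}}$. Then $V'\ge1-b^2R$ and $\sum_k|X_k''|\le J+\sqrt N Z$. If $L^2N\le x^2$, the Cauchy--Schwarz inequality gives $\sqrt{x^2-L^2N}\,V'+L\sqrt NZ\le xV_n$. Since $N/x\le J$ and $xb<1$,
\begin{align*}
F(W)&\ge xV_n-L(J+\sqrt NZ+bR)\ge\sqrt{x^2-L^2N}\,V'-LJ-LbR\\
&\ge x-L^2N/x-xb^2R-LJ-LbR\ge x-Y .
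\end{align*}
If $L^2N>x^2$, then $Y>x$, and again $F(W)\ge x-Y$.

Suppose next that $N=0$ and $F(W)>x+Y$. Then $V_n^2\le1+b^2R+J/x$, so that $xV_n\le x+(bR+J)/2$. On the other hand, $F(S)\ge F(W)-LJ-LbR>x+J+bR$. Thus $F(S)>xV_n$, and the claim follows.

\medskip\noindent\textbf{Step 3: the probability of \eqref{eq:bad}.}
By \eqref{eq:comp}, the second event in \eqref{eq:bad} has probability at most $x^2b^2P(x)$. The first is contained in $\{D\le4LbR\}\cup\{D\le4L^2J\}$.

Put $\lambda=c_0/(8Lb)$, and take $c_L$ so small that $\lambda\ge2A_Lx$. On $\{D\le4LbR\}$ we have $c_0R\ge\lambda D$. Apply Proposition~\ref{prop:coupling}(ii) with $G=-\lambda|F-x|$, and then Proposition~\ref{prop:gauss}:
\[
\PP(D\le4LbR)\le C\,\E e^{-\lambda D}=C\int_0^\infty\lambda e^{-\lambda r}\PP(D\le r)\dd r\le\frac{CA_Lx}{\lambda}P(x)\le C_L\,xb\,P(x).
\]

For the remaining event, put $\theta=48A_LL^2x$ and $M=J-\sum_k\E(y_k\mid\mathcal K_{k-1})$. Since $0\le y_k\le1/x$, we have $e^{\theta y_k}-1-\theta y_k\le e^{\theta/x}\theta^2y_k^2$. Successive conditioning and \eqref{eq:comp} give
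\[
\E(M\mid W)=0,\qquad \E(e^{\theta M}\mid W)\le\exp(e^{\theta/x}\theta^2b^2)\le1+C_L\theta^2b^2 .
\]
The function $e^z-1-z$ is nonnegative, and it is at least $z^2e^{z/3}/2$ for $z\ge0$. Markov's inequality therefore yields
\[
\PP(J\ge b+r\mid W)\le C_Lb^2r^{-2}e^{-\theta r/3},\qquad r>0 .
\]
Use this bound with $r=2^{j-1}b$, together with Proposition~\ref{prop:gauss}. By the choice of $\theta$ the exponential factors cancel, and
\begin{align*}
\PP(D\le4L^2J)&\le\PP(D\le8L^2b)+\sum_{j\ge1}\PP(D\le2^{j+3}L^2b,\ J\ge2^jb)\\
&\le C_L\,xb\,P(x)\sum_{j\ge0}2^{-j}.
\end{align*}
Hence \eqref{eq:bad} has probability at most $C_L\,xb\,P(x)$.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
Both functionals equal one at $h(t)=t$, and they lie in $\mathcal C_{1+3A}$. Since $\sum_k\omega_k\le3n\E\varphi(X_1/b)\le1/8$, Proposition~\ref{prop:coupling} applies. Also $(nb^2)^{-1}\le2\{\E\varphi(X_1/b)\}^{2/3}\le n^{-2/3}$, so that $b\ge n^{-1/6}$.

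Let $a\ge2/\kappa$ be a constant chosen below, and put $A=18a$. Take $c_\kappa\le1/(16a)$, so that $axb\le1/16$. Put
\[
I=[x-5ab,\,x-4ab],\qquad \mathcal A=\Big\{b<\sum_k|X_k''|\le2b/\kappa\Big\}.
\]
Since $\E\sum_k|X_k''|\le b$, we have $\PP(\mathcal A)\ge\kappa/2$. The event $\mathcal A$ is independent of $W$, so $\PP(\mathcal A,\,W(1)\in I)\ge\kappa ab\,\phi(x)/2$. Apply Proposition~\ref{prop:coupling}(ii) with $G(w)=-\operatorname{dist}(w(1),I)/(8b)$. Using $\phi(y)\le\phi(x)e^{x(x-y)}$, we get
\[
\PP(R>a,\ W(1)\in I)\le Ce^{-c_0a}\,\E e^{G(W)}\le Ce^{-c_0a}ab\,\phi(x).
\]
Fix $a$ so that $Ce^{-c_0a}\le\kappa/4$. Then $\mathcal A\cap\{R\le a,\ W(1)\in I\}$ has probability at least $b\phi(x)/2$. On this event,
\[
x-7ab\le S_n\le x-2ab,\qquad x|V_n-1|\le2a^2xb^2\le ab,\qquad \max_k|X_k-S_n/n|\ge b-x/n\ge b/2 .
\]
These bounds give $F_0(S)<xV_n<F_A(S)$. As $F_A\ge F_0$, it follows that
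\begin{equation}\label{eq:s1}
\PP(F_A(S)>xV_n)-\PP(F_0(S)>xV_n)\ge b\phi(x)/2 .
\end{equation}

The variable $Z=\max_k|W(t_k)-W(t_{k-1})-W(1)/n|$ is independent of $W(1)$, and $\PP(Z>z)\le2ne^{-nz^2/2}$. We have $x\le c_\kappa n^{1/6}$ and $n^{-1/6}\le b\le c_\kappa$. Hence, if $c_\kappa$ is small enough,
\begin{equation}\label{eq:s2}
\PP(F_A(W)>x)-\PP(F_0(W)>x)\le A\phi(x)\,\E[Ze^{xAZ}]\le CA\phi(x)\sqrt{\frac{\log n}n}\le\frac{b\phi(x)}4 .
\end{equation}
By \eqref{eq:s1} and \eqref{eq:s2}, one of the two absolute errors is at least $b\phi(x)/8$. Both Gaussian probabilities are at most $2\phi(x)/x$, and the theorem follows.\qed

\subsection{Proof of Corollary~\ref{cor}}
If $b\le1/x$, each of the three terms in the $k$-th summand of $\mathcal L_x(b)$ is at most $\E_{k-1}\varphi(X_k/b)$. Thus $\Delta(1/b)\le1$ implies $\mathcal L_x(3b)\le1$. For (i), take $b=\Delta(x)^{1/3}/x$ and use $\varphi(ay)\le a^3\varphi(y)$ for $a\ge1$. For (ii), take $b=\beta^{1/p}$ and use $\varphi(y)\le|y|^p$.

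It remains to treat $\widehat V_n$. H\"older's inequality gives $b=\beta^{1/p}\ge n^{-1/6}$, so $x^2\le n$. The functional
\[
\widetilde F(w)=\{\max(F(w),0)^2+x^2w(1)^2/n\}^{1/2}
\]
lies in $\mathcal C_{L+1}$. Since $\widehat V_n^2=V_n^2-S_n^2/n$, we have $\{F(S)>x\widehat V_n\}=\{\widetilde F(S)>xV_n\}$. If $F(W)\le x<\widetilde F(W)$ and $|W(1)|\le3/b$, then $F(W)\ge x(1-9b^4)\ge x-9b$. Proposition~\ref{prop:gauss} now gives
\[
0\le\PP(\widetilde F(W)>x)-P(x)\le\PP(|F(W)-x|\le9b)+2e^{-9/(2b^2)}\le C_L\,xb\,P(x).
\]
Applying the bound already proved to $\widetilde F$ completes the proof.\qed

\section{Proof of Proposition~\ref{prop:coupling}}\label{sec:coupling}
We rescale so that the truncation level is one. Put
\[
\xi_k=X_k/b,\qquad T_k=t_k/b^2,\qquad s_k=T_k-T_{k-1},\qquad T=T_n=b^{-2}.
\]
In this section $\mu_k$ is the conditional law of $\xi_k$. We build the sequence from a Brownian motion $B$ on $[0,\infty)$, and we put $W(t)=bB(Tt)$.

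\medskip\noindent\textbf{Step 1: construction.}
Let $p_k=\mu_k\{|y|>1\}$. Let $\nu_k$ be $\mu_k$ conditioned on $[-1,1]$, and let $m_k$ be its mean. The definition of $\omega_k$ gives $s_k\le\omega_k^{2/3}+\omega_k$, and hence
\begin{equation}\label{eq:small}
p_k\le\omega_k\le\tfrac18,\qquad |m_k|\le2\omega_k,\qquad s_k\le\tfrac12,\qquad s_k^2\le2\omega_k .
\end{equation}
Let $\bar\nu_k$ be $\nu_k$ shifted to mean zero. As in Skorokhod's embedding, $\bar\nu_k$ is a mixture of the centered laws on two points $\{-u,v\}$. The mixing measure $\pi_k$ has mass $\bar\nu_k\{0\}$ at $(0,0)$, and it equals $(u+v)\bar\nu_k(-\mathrm du)\bar\nu_k(\mathrm dv)/\int y^+\dd\bar\nu_k$ on $u,v>0$. It is supported on $u+v\le2$.

Let $U_k,U_k'$, $k\ge1$, be i.i.d.\ uniform variables, independent of $B$, and put $\rho_0=0$. Suppose that steps $1,\ldots,k-1$ have been carried out. Use $U_k'$ to draw $(\mu_k,s_k)$ from its original conditional law given $(\mu_i,s_i,\xi_i)_{i<k}$. Define the lag of the Brownian clock and the correction factor by
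\[
\Lambda_{k-1}=\rho_{k-1}-T_{k-1},\qquad g_k=\max\{-\tfrac12,\min(\Lambda_{k-1},\tfrac12)\},\qquad c_k=\sqrt{1-g_k}.
\]
Next use $U_k$ to make the following choice.
\begin{itemize}
\item[(a)] With probability $p_k$, draw $\xi_k$ from $\mu_k$ conditioned on $\{|y|>1\}$, and put $u_k=v_k=0$.
\item[(b)] Otherwise, draw $(u_k,v_k)$ from $\pi_k$.
\end{itemize}
In both cases put
\begin{gather*}
\rho_k=\inf\{t\ge\rho_{k-1}:B(t)-B(\rho_{k-1})\in\{-c_ku_k,c_kv_k\}\},\\
\tau_k=\rho_k-\rho_{k-1},\qquad \zeta_k=\{B(\rho_k)-B(\rho_{k-1})\}/c_k .
\end{gather*}
In case (b), put $\xi_k=m_k+\zeta_k$. The factor $c_k$ does not affect the law of $\zeta_k$. It shortens the step when the Brownian clock is ahead, and lengthens it when the clock is behind.

Let $\mathcal K_k$ be generated by $B$, $(U_i)_{i\le k}$ and $(U_i')_{i\le k+1}$. Define $\mathcal H_k\subset\mathcal K_k$ in the same way, with $B$ replaced by $(\rho_k,B(\cdot\wedge\rho_k))$. By the strong Markov property, $\xi_k$ has law $\mu_k$ given $\mathcal H_{k-1}$. Thus $(\mu_k,s_k,\xi_k)_{k\le n}$ has the required law. Since $U_k$ is independent of $\mathcal K_{k-1}$, part (iii) holds.

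\medskip\noindent\textbf{Step 2: the tilted measure.}
Fix $G$ as in part (ii), and put $\mathrm d\Q=e^{G(W)}\mathrm d\PP/\E e^{G(W)}$. As a function of $B$ on $[0,T]$, $G(W)$ has Lipschitz constant $1/8$. Let $(\mathcal G_t)$ be the augmented filtration of $B$, enlarged at time zero by all the $U_k,U_k'$. The $\rho_k$ are stopping times for $(\mathcal G_t)$.

\begin{lemma}\label{lem:tilt}
\textup{(i)} Under $\Q$, $B(t)=\widetilde B(t)+\int_0^ta_s\dd s$, where $\widetilde B$ is a $(\mathcal G_t)$-Brownian motion and $|a_s|\le1/8$.

\textup{(ii)} Let $H$ be bounded and predictable, and put $\Gamma=\int_0^\infty H_s^2\dd s+\sup_t|\int_0^tH_s\dd s|$. Then
\[
\Q\Big(\sup_t\Big|\int_0^tH\dd B\Big|>y,\ \Gamma\le y/2\Big)\le2e^{-y/2},\qquad y>0 .
\]
\end{lemma}
The proof is given in Section~\ref{supp:tilt}. The process $a$ is the drift of \citet{Fol}. It is essential that $\Gamma$ contains $\sup_t|\int_0^tH|$ and not $\int|H|$, because the latter is not bounded uniformly in our application.

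Write $\E^\Q_{k-1}=\E_\Q(\,\cdot\mid\mathcal H_{k-1})$. Call an $(\mathcal H_k)$-adapted sequence $(\chi_k)$ \emph{regular} if
\[
|\E^\Q_{k-1}\chi_k|\le C\omega_k,\qquad \E^\Q_{k-1}|\chi_k|^j\le C^jj!\,\omega_k\quad(j\ge2).
\]
Multiplication by a predictable sequence bounded by one preserves regularity. Put $\eta_k=\tau_k-c_k^2s_k$.

\begin{lemma}\label{lem:steps}
The sequences $(\eta_k)$ and $(\zeta_k^2-s_k)$ are regular, and $\E^\Q_{k-1}\tau_k^3\le C\omega_k$.
\end{lemma}
The proof is given in Section~\ref{supp:steps}.

We write $Y=\Oe$ if $\Q(|Y|>y)\le Ce^{-cy}$ for all $y\ge0$. The constants are absolute, so they do not depend on $G$, $n$ or $T$. If $(\chi_k)$ is regular, then $\E^\Q_{k-1}e^{\pm c\chi_k}\le e^{C\omega_k}$. Since $\sum_k\omega_k\le1/8$, the maximal inequality for nonnegative supermartingales gives
\begin{equation}\label{eq:reg}
\max_k\Big|\sum_{i\le k}\chi_i\Big|=\Oe .
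\end{equation}

\noindent\textbf{Step 3: stability of the clock.}
Put $\Lambda^*=\max_{k\le n}|\Lambda_k|$. We show that
\begin{equation}\label{eq:clock}
\Lambda^*+\sum_k\tau_kg_k^2+\max_k\Big|\sum_{i\le k}\tau_ig_i\Big|=\Oe .
\end{equation}
The lag satisfies
\[
\Lambda_k=\Lambda_{k-1}-s_kg_k+\eta_k,\qquad s_kg_k=\alpha_k\Lambda_{k-1}\quad\text{for some }\alpha_k\in[0,1].
\]
With $N_k=\sum_{i\le k}\eta_i$, this reads $\Lambda_k-N_k=(1-\alpha_k)(\Lambda_{k-1}-N_{k-1})-\alpha_kN_{k-1}$. By induction,
\[
\Big|\sum_{i\le k}s_ig_i\Big|=|\Lambda_k-N_k|\le\max_j|N_j| .
\]
By \eqref{eq:reg}, both $\Lambda^*$ and $\max_k|\sum_{i\le k}s_ig_i|$ are $\Oe$.

Let $\Psi(z)=\int_0^z\max\{-\frac12,\min(y,\frac12)\}\dd y$. Then $\Psi\ge0$, $\Psi'$ is $1$-Lipschitz and $\Psi'(\Lambda_{k-1})=g_k$. Since $s_k\le1$,
\[
\Psi(\Lambda_k)-\Psi(\Lambda_{k-1})\le\chi_k-\tfrac12s_kg_k^2,\qquad\text{where }\chi_k=\Psi(\Lambda_k)-\Psi(\Lambda_k-\eta_k).
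\]
Here $\Lambda_k-\eta_k$ is $\mathcal H_{k-1}$-measurable, $|\chi_k|\le|\eta_k|$ and $|\chi_k-\Psi'(\Lambda_k-\eta_k)\eta_k|\le\eta_k^2/2$. So $(\chi_k)$ is regular, and summation gives
\[
\sum_ks_kg_k^2\le2\sum_k\chi_k=\Oe .
\]
Finally, substitute $\tau_k=s_k-s_kg_k+\eta_k$ in the two sums in \eqref{eq:clock}. The sequences $(g_k\eta_k)$ and $(g_k^2\eta_k)$ are regular, so \eqref{eq:clock} follows.

\medskip\noindent\textbf{Step 4: the error from rescaling the steps.}
Let $H_t=c_k^{-1}-1$ for $t\in(\rho_{k-1},\rho_k]$, and $H_t=0$ for $t>\rho_n$. Then
\begin{equation}\label{eq:sum}
\sum_{i\le k}\zeta_i=B(\rho_k)+\int_0^{\rho_k}H\dd B .
\end{equation}
Since $|g_k|\le1/2$, we have $|c_k^{-1}-1|\le|g_k|$ and $|c_k^{-1}-1-g_k/2|\le g_k^2$. By \eqref{eq:clock}, the variable $\Gamma$ of Lemma~\ref{lem:tilt} is $\Oe$. That lemma then gives
\begin{equation}\label{eq:R1}
R_1:=\sup_t\Big|\int_0^tH\dd B\Big|=\Oe .
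\end{equation}

\noindent\textbf{Step 5: the error from the time shift.}
We show that
\begin{equation}\label{eq:R2}
R_2:=\max_{k\le n}\ \sup_{T_{k-1}\le t\le T_k}|B(t)-B(\rho_k)|=\Oe .
\end{equation}
The modulus of continuity of $B$ on $[0,T]$ would cost a factor $\sqrt{\log T}$. We avoid it because the lag is very small at most times. Define the adapted process
\[
\ell(z)=|\Lambda_{j-1}|+z-\rho_{j-1}\quad(\rho_{j-1}<z\le\rho_j),\qquad \ell(z)=(T-z)^+\quad(z>\rho_n).
\]
On $(\rho_{j-1},\rho_j]$ we have $\min(\ell,1)\le2|g_j|+\tau_j$. By \eqref{eq:clock} and Lemma~\ref{lem:steps},
\begin{equation}\label{eq:energy}
\E_\Q\int_0^\infty\min(\ell,1)^2\dd z\le\E_\Q\Big[\sum_j(8\tau_jg_j^2+2\tau_j^3)+|\Lambda_n|\Big]\le C .
\end{equation}

Fix $k$ and $t\in[T_{k-1},T_k]$. Let $I$ be the open interval with endpoints $t$ and $\rho_k$. Its length is at most $\Lambda^*+1$. We claim that
\begin{equation}\label{eq:persist}
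\ell(z)\ge|z-t|,\qquad z\in I .
\end{equation}
If $t<z<\rho_k$, then $z\in(\rho_{j-1},\rho_j]$ for some $j\le k$, and $z-t\le z-T_{j-1}\le\ell(z)$. Now let $\rho_k<z<t$. If $z\in(\rho_{j-1},\rho_j]$, then $j>k$ and $t-z\le T_{j-1}-\rho_{j-1}\le\ell(z)$. If $z>\rho_n$, then $t-z\le T-z\le\ell(z)$. This proves \eqref{eq:persist}.

Consider dyadic intervals $K=[z,z+r]$, where $r\in2^{\mathbb Z}$ and $z\in\{r,2r,\ldots\}$. Call $K$ \emph{active} if
\[
\int_{z-r}^z\min(\ell,1)^2\ge r\min(r,1)^2 .
\]
This event belongs to $\mathcal G_z$, so under $\Q$ it is independent of the increment $\widetilde B(K)$ of $\widetilde B$ over $K$. By \eqref{eq:energy}, the expected number of active intervals of length $r$ is at most $Cr^{-1}\min(r,1)^{-2}$. Put
\[
\Xi=\sup_{K\text{ active}}\frac{|\widetilde B(K)|}{\max(|K|^{1/4},|K|^{1/2})}.
\]
For $y\ge1$, a union bound over dyadic $r$ gives
\[
\Q(\Xi>y)\le C\sum_{r\ge1}r^{-1}e^{-y^2/2}+C\sum_{r<1}r^{-3}e^{-y^2/(2\sqrt r)}\le Ce^{-y^2/4}.
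\]
Thus $\Xi^2=\Oe$.

The maximal dyadic intervals $K$ with $\operatorname{dist}(K,I^c)\ge2|K|$ cover $I$ and do not overlap. By maximality, each lies within $6|K|$ of an endpoint of $I$. So there are at most $12$ of each length. By \eqref{eq:persist}, they are all active. Since $B$ is continuous, its increment over $I$ is the sum of its increments over these intervals. Lemma~\ref{lem:tilt}(i) gives
\[
|B(t)-B(\rho_k)|\le12\sum_{r\le\Lambda^*+1}\{r+\Xi\max(r^{1/4},r^{1/2})\}\le C(\Lambda^*+1+\Xi^2).
\]
The right side does not depend on $k$ or $t$, and \eqref{eq:R2} follows.

\medskip\noindent\textbf{Step 6: conclusion.}
Put
\[
R=2+R_1+R_2+\Big|\sum_k(\zeta_k^2-s_k)\Big| .
\]
This variable does not depend on $G$. By \eqref{eq:reg}, \eqref{eq:R1} and \eqref{eq:R2}, we have $R=\Oe$, which is part (ii).

Recall that $\zeta_k=0$ in case (a), that $\xi_k=m_k+\zeta_k\in[-1,1]$ in case (b), and that $\sum_k|m_k|\le1/4$. For $t\in[T_{k-1},T_k]$ it follows that
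\[
\Big|\frac{S(t/T)}b-\sum_{i\le k}\zeta_i\Big|\le\frac1b\sum_i|X_i''|+2,\qquad \sum_i\big|(X_i'/b)^2-\zeta_i^2\big|\le2 .
\]
Together with \eqref{eq:sum} and $\sum_ks_k=b^{-2}$, these bounds prove part (i).\qed

\section{Proof of Proposition~\ref{prop:gauss}}\label{sec:gauss}
\noindent\textbf{Step 1: the lower bound.}
Let $h$ be as in the definition of $\mathcal C_L$. If $\|w-2yh\|<y/L$, then $F(w)>y$. The Cameron--Martin formula and symmetry give
\begin{equation}\label{eq:lower}
P(y)\ge e^{-2y^2}\PP(\|W\|<y/L)\ge c_Le^{-2y^2},\qquad y\ge1/4 .
\end{equation}

\noindent\textbf{Step 2: partial dilations.}
Fix $y\ge1/2$ and $0<\eta\le1$, and put $y'=(1-\eta/4)y$. We show that
\begin{equation}\label{eq:hazard}
P(y')-P(y)\le C_L\eta y^2P(y').
\end{equation}
For $m$ a power of two, let $\Pi_mw$ be the polygonal interpolation of $w$ at the points $j/m$, and put $w^{(m)}=w-\Pi_mw$. Let $Z_m\in\mathbb R^m$ be the vector of standardized increments of $W$ on this grid. It is independent of $W^{(m)}$. The map
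\[
\Theta_mw=(1+\eta)\Pi_mw+w^{(m)}=(1+\eta)w-\eta w^{(m)}
\]
multiplies $Z_m$ by $1+\eta$. Hence, for every Borel set $E$ of paths,
\begin{equation}\label{eq:dilate}
\PP(W\in\Theta_mE)=\E\big[(1+\eta)^me^{-(\eta+\eta^2/2)|Z_m|^2};W\in E\big]\ge\PP(W\in E)-2\eta\,\E[|Z_m|^2;W\in E].
\end{equation}

Let $m_0$ be the least power of two that is at least $144L^2$. Put
\[
E_{m_0}=\{w:F(w)>y',\ \|w^{(m_0)}\|\le y/(2L)\},
\]
and, for $m>m_0$,
\[
E_m=\{w:F(w)>y',\ \|w^{(m)}\|\le y/(2L)<\|\Pi_mw-\Pi_{m/2}w\|+\|w^{(m)}\|\}.
\]
These sets cover $\{F>y'\}$: given $w$, take the least $m\ge m_0$ with $\|w^{(m)}\|\le y/(2L)$. For $w\in E_m$, homogeneity and the Lipschitz bound give
\[
F(\Theta_mw)>(1+\eta)y'-\eta y/2\ge y .
\]
The map $\Theta_m$ fixes $w^{(m)}$ and multiplies $\Pi_mw-\Pi_{m/2}w$ by $1+\eta$. Thus $\Theta_mE_m\subset E_m\cap\{F>y\}$. By \eqref{eq:dilate},
\begin{equation}\label{eq:cover}
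P(y')-P(y)\le\sum_{m\ge m_0}\PP(W\in E_m,\ F(W)\le y)\le2\eta\sum_{m\ge m_0}\E[|Z_m|^2;W\in E_m].
\end{equation}

Since $\E e^{|Z_m|^2/4}=2^{m/2}$, Jensen's inequality and \eqref{eq:lower} give
\[
\E[|Z_{m_0}|^2;F(W)>y']\le4P(y')\log\{2^{m_0/2}/P(y')\}\le C_Ly^2P(y').
\]
For $m>m_0$, the path $\Pi_mw-\Pi_{m/2}w$ equals $\Pi_m(w^{(m/2)})$, so its norm is at most $\|w^{(m/2)}\|$. Also $\|w^{(m)}\|\le2\|w^{(m/2)}\|$. Hence $\|w^{(m/2)}\|>y/(6L)$ on $E_m$. The process $W^{(m/2)}$ consists of $m/2$ Brownian bridges of length $2/m$, so $\PP(W\in E_m)\le me^{-my^2/(36L^2)}$. By the Cauchy--Schwarz inequality and \eqref{eq:lower},
\[
\sum_{m>m_0}\E[|Z_m|^2;W\in E_m]\le\sum_{m>m_0}2m^{3/2}e^{-my^2/(72L^2)}\le C_Le^{-2y^2}\le C_LP(y').
\]
Inserting these two bounds in \eqref{eq:cover} proves \eqref{eq:hazard}.

\medskip\noindent\textbf{Step 3: conclusion.}
By \eqref{eq:hazard}, $1-P(y)/P(y')\le C_Ly(y-y')$. Summing over a fine partition, we obtain
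\[
0\le\log P(y_1)-\log P(y_2)\le C_L(y_2^2-y_1^2),\qquad 1/2\le y_1\le y_2 .
\]
In particular, $P$ is continuous on $[1/2,\infty)$. For $r<x/2$,
\[
\PP(|F(W)-x|\le r)=P(x-r)-P(x+r)\le(e^{C_Lxr}-e^{-C_Lxr})P(x)\le C_Lxr\,e^{C_Lxr}P(x).
\]
For $r\ge x/2$, \eqref{eq:lower} gives $1\le C_Le^{2x^2}P(x)\le C_Lxr\,e^{4xr}P(x)$.\qed

\section*{Supplement: proofs of the auxiliary lemmas}
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}

\section{Proof of Lemma~\ref{lem:tilt}}\label{supp:tilt}
Regard $G$ as a function of $B$ on $[0,T]$, with Lipschitz constant $1/8$.

(i) The density process of $\Q$ is a positive continuous martingale in the filtration of $B$. By martingale representation and Girsanov's theorem, $B=\widetilde B+\int a$ for some predictable $a$. Let $s<t$ and $f(r)=(r\wedge t-s)^+$. The Cameron--Martin formula gives, for real $\theta$,
\[
\E\big[e^{G(B)+\theta(B(t)-B(s))-\theta^2(t-s)/2}\bigm|\mathcal G_s\big]=\E\big[e^{G(B+\theta f)}\bigm|\mathcal G_s\big]\le e^{|\theta|(t-s)/8}\,\E\big[e^{G(B)}\bigm|\mathcal G_s\big].
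\]
Apply Jensen's inequality under $\Q$, and let $\theta\to0$ from both sides. This yields
\[
|\E_\Q[B(t)-B(s)\mid\mathcal G_s]|\le(t-s)/8 .
\]
So $t/8\pm B(t)$ are continuous $\Q$-submartingales. Their finite-variation parts $t/8\pm\int_0^ta$ are nondecreasing, and therefore $|a|\le1/8$ almost everywhere.

(ii) Let $\sigma$ be a bounded stopping time, and let $\PP'$ have density $\exp(\int_0^\sigma H\dd B-\frac12\int_0^\sigma H^2)$ with respect to $\PP$. Under $\PP'$, the process $B'=B-\int_0^{\cdot\wedge\sigma}H_s\dd s$ is a Brownian motion. Moreover, $G(B)\le G(B')+\sup_t|\int_0^tH_s\dd s|$. Hence
\[
\E\exp\Big\{G(B)+\int_0^\sigma H\dd B-\Gamma\Big\}\le\E_{\PP'}e^{G(B')}=\E e^{G(B)} .
\]
That is, $\E_\Q\exp(\int_0^\sigma H\dd B-\Gamma)\le1$. Let $\sigma$ be the minimum of $m$ and the first time at which $\int H\dd B$ reaches $y$. Apply Markov's inequality and let $m\to\infty$. The same argument for $-H$ completes the proof.\qed

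\section{Proof of Lemma~\ref{lem:steps}}\label{supp:steps}
We first condition on $\mathcal G_{\rho_{k-1}}$, which fixes $c_k,u_k,v_k$. Write $\E^*$ for this conditional expectation under $\Q$. Put
\[
d=c_k(u_k+v_k)\le4,\qquad \psi(y)=(y+c_ku_k)(c_kv_k-y),\qquad y_t=B(\rho_{k-1}+t)-B(\rho_{k-1}).
\]
On the exit interval, $0\le\psi\le d^2/4$ and $|\psi'|\le d$. By It\^o's formula and Lemma~\ref{lem:tilt}(i), the drift of $\psi(y_t)$ before $\tau_k$ differs from $-1$ by at most $d/8\le1/2$. Optional stopping gives
\[
\E^*\tau_k\le2c_k^2u_kv_k,\qquad |\E^*\tau_k-c_k^2u_kv_k|\le\tfrac d8\,\E^*\tau_k .
\]
Starting the same argument at time $t$ gives $\E^*(\tau_k-t)^+\le\frac12d^2\,\E^*\ind_{\{\tau_k>t\}}$. Multiply by $j(j-1)t^{j-2}$ and integrate over $t$. This gives $\E^*\tau_k^j\le\frac12jd^2\,\E^*\tau_k^{j-1}$ for $j\ge2$. It\^o's formula for $y_t^2$ gives $|c_k^2\E^*\zeta_k^2-\E^*\tau_k|\le\frac d4\E^*\tau_k$. Also $|\zeta_k|\le u_k+v_k\le2$. With $q_k=u_kv_k(u_k+v_k)$, we conclude that, for $j\ge2$,
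\begin{equation}\label{eq:exit}
|\E^*\tau_k-c_k^2u_kv_k|+|\E^*\zeta_k^2-u_kv_k|\le Cq_k,\qquad \E^*\tau_k^j+\E^*\zeta_k^{2j}\le C^jj!\,q_k .
\end{equation}

The density of $\Q$ is a function of $B$ alone. So $U_k$ is still uniform and independent of $\mathcal H_{k-1}$ under $\Q$. The centered law on $\{-u,v\}$ has variance $uv$ and third absolute moment at least $uv(u+v)/2$. Therefore
\begin{gather*}
\E^\Q_{k-1}u_kv_k=\int_{|y|\le1}y^2\dd\mu_k-(1-p_k)m_k^2,\\
\E^\Q_{k-1}q_k\le2(1-p_k)\int|y-m_k|^3\dd\nu_k\le16\omega_k .
\end{gather*}
By \eqref{eq:small}, the first expression differs from $s_k$ by at most $2\omega_k$, and $s_k^j\le2\omega_k$ for $j\ge2$. Taking $\E^\Q_{k-1}$ in \eqref{eq:exit} proves the lemma.\qed

\end{document}
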